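\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ot}{\otimes}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\hgt}{ht}
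\DeclareMathOperator{\Span}{Span}
\newenvironment{proof}{\noindent{\bf Proof\ \ }}{\hfill$\Box$\par\medskip}

\title{Which Lie Algebra Central Extensions\\ Have Bosonic and Fermionic Realizations?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent
{\bf Abstract.} Lau's construction turns a polarized module for a Lie algebra $\fg$ into Fock representations of some central extension of $\fg$. Over an algebraically closed field of characteristic 0, we determine exactly which extensions occur when $\fg$ is any finite-dimensional Lie algebra, and when $\fg=\fs\ot R$ with $\fs$ simple and $R$ any finitely generated commutative algebra. The classes that occur are sums of cup products of rank one 1-cocycles in the first case, and sums of residues along formal loops in the second. In particular, the attainable levels of an untwisted affine Lie algebra are exactly the integer multiples of the Dynkin index of $\fs$. If linear terms are added to the bosonic operators, then every 2-cocycle of every Lie algebra occurs.
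\end{small}

\section{Introduction}

Normally ordered quadratic operators have been used to represent central extensions since the spinor constructions of I.B. Frenkel \cite{Fr} and of V.G. Kac and D.H. Peterson \cite{KP}. A.J. Feingold and I.B. Frenkel \cite{FF} treated the classical affine algebras with both bosons and fermions, and Y. Gao \cite{G} did the same for matrices over a quantum torus. M. Lau \cite{L} then showed that the type $A$ construction works for any Lie algebra $\fg$. From a $\fg$-module with a suitably divided basis, he obtained operators $f_x$ on Fock space and an explicit 2-cocycle $c$ such that
$$[f_x,f_y]=f_{[x,y]}+\rho\, c(x,y),$$
where $\rho=-1$ for bosons and $\rho=1$ for fermions.

In Lau's theorem the central extension is an output, and it may be split. The theorem does not say whether a {\em given} extension can be obtained. For the usual free fields, which are built from a finite-dimensional module, the level of an affine algebra is the Dynkin index of that module up to sign (see \cite{GO}). But Lau allows arbitrary modules, with no grading, integrability or finite generation, and that calculation says nothing about them. We know of no earlier classification of the extensions that these modules produce.

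We call the resulting classes $[c]\in H^2(\fg;\K)$ {\it Fock classes}, and we determine them for two families of Lie algebras. If $\fg$ is finite-dimensional, the Fock classes form the subspace
$$\sum_{\chi}H^1(\fg;\K_\chi)\cup H^1(\fg;\K_{-\chi}),$$
where $\K_\chi$ runs through the one-dimensional modules (Theorem \ref{thmA}). So not every central extension occurs. The smallest counterexample is the three-dimensional Heisenberg algebra.

If $\fg=\fs\ot R$, where $\fs$ is finite-dimensional simple and $R$ is finitely generated and commutative, then $H^2(\fg;\K)$ is the dual of $\Omega^1_R/dR$. The Fock classes are exactly the functionals
$$\omega\longmapsto d_\fs\sum_{i=1}^m\Res\gamma_i(\omega),$$
where the $\gamma_i:R\to\K((u))$ are algebra homomorphisms and $d_\fs\in\{1,2,6,12,60\}$ is the Dynkin index of $\fs$ (Theorem \ref{thmB}). This covers all untwisted affine algebras, as well as the toroidal algebras proposed in \cite[\S 6]{L} as a further application. For instance, a level of $E_8^{(1)}$ is attainable if and only if it lies in $60\Z$.

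These results concern Lau's operators, which pair a module with its dual, and not the orthogonal and symplectic constructions from neutral fields. We do not classify the Fock classes of other infinite-dimensional Lie algebras, such as twisted loop algebras. We do show, for every Lie algebra, that all obstructions disappear once linear bosonic terms are allowed (Theorem \ref{thmC}).

Our method is to complete the module to a locally linearly compact space. There $c$ becomes the cocycle of Tate's theory of residues (\cite{T}, \cite{ACK}). In \S 3 we reduce, for any finitely generated $\fg$, to topologically simple modules. In \S 4 and \S 5 we show that the relevant simple modules are finite-dimensional over a field of Laurent series. Three ideas are borrowed. The choice of a lattice of minimal displacement comes from Willis's theory of the scale \cite{W}; see \cite{CG} for related work on a single linear operator. The alternative between abelian ideals and a Heisenberg nilradical is the one used by Dixmier \cite[\S 4.6]{Di}. Garland's identities \cite{Ga} are used as in the theory of Weyl modules (\cite{CP}, \cite{CFK}).

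\section{Realizations and Tate Modules}

Except in \S 6, the field $\K$ is algebraically closed of characteristic 0. A {\it cycle} is an element of the kernel of the bracket $\bigwedge^2\fg\to\fg$. Two 2-cocycles are cohomologous if and only if they agree on all cycles.

Following \cite{L}, a {\it realization} consists of a $\fg$-module $M$, a basis $\{w_\alpha\mid\alpha\in\mathcal I\}$ and a subset $\mathcal J\subseteq\mathcal I$, such that each $x\in\fg$ sends all but finitely many $w_\alpha$ with $\alpha\in\mathcal J$ into $M_+=\Span\{w_\alpha\mid\alpha\in\mathcal J\}$.\footnote{Lau also fixes a basis of a submodule of $M^*$. It does not affect the cocycle.} Let $M_-$ be the span of the other basis vectors. Write $x_{-+}:M_+\to M_-$ and $x_{+-}:M_-\to M_+$ for the off-diagonal blocks of $x$. Then $x_{-+}$ has finite rank, and the cocycle of the operators $f_x=\sum_\alpha :(x.w_\alpha)w_\alpha^*:$ computed in \cite[\S 4]{L} is
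\begin{equation}\label{coc}
c(x,y)=\tr(x_{+-}y_{-+})-\tr(y_{+-}x_{-+}).
\end{equation}

\begin{definition}
An element of $H^2(\fg;\K)$ is a {\bf Fock class} if it is the class of {\rm(\ref{coc})} for some realization.
\end{definition}

Direct sums of realizations show that a sum of Fock classes is a Fock class.

A {\it Tate space} is the topological direct sum of a discrete vector space and a product of copies of the discrete field $\K$. We say {\it compact} for linearly compact, and we call a compact open subspace a {\it lattice}. We use the following standard facts (\cite[Ch.~II]{Le}, \cite{Dr}).
\begin{itemize}
\item The lattices are pairwise commensurable and form a neighbourhood base at $0$. Continuous images of compact spaces are compact and closed. The sum of a compact subspace and a lattice is a lattice.
\item A closed subspace is a topological direct summand, and both it and the quotient are Tate spaces.
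\item The continuous dual $W\mapsto W^\vee$ is a duality on Tate spaces. Taking annihilators exchanges open and compact subspaces.
\item A downward directed family of nonempty closed affine subspaces of a compact space has a common point. In particular, a decreasing sequence of lattices with zero intersection is a neighbourhood base.
\end{itemize}

A {\it Tate module} is a Tate space $W$ on which $\fg$ acts by continuous operators. Given a lattice $W_+$ and a complement $W_-$, define $c_W$ by (\ref{coc}). Multiplying block matrices gives
$$c_W(x,y)=\tr\big([x_{--},y_{--}]-[x,y]_{--}\big).$$
Since $\tr[A,B]=0$ when $B$ has finite rank, this is a 2-cocycle. Other choices of $W_\pm$ alter the operators $x_{--}$ only by finite rank operators and a finite-dimensional summand, so they alter $c_W$ by a coboundary. It follows that $[c_W]=0$ if $\fg$ preserves a lattice. For a closed submodule $X$, the block triangular form of the action gives
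\begin{equation}\label{add}
[c_W]=[c_X]+[c_{W/X}].
\end{equation}

\begin{lemma}\label{complete}
Every Fock class is $[c_W]$ for some Tate module $W$.
\end{lemma}

\begin{proof}
Take $W=M_+^{**}\oplus M_-\subseteq M^{**}$, with $M_+^{**}$ compact and $M_-$ discrete. The double transpose of the finite rank map $x_{-+}$ is continuous and has the same image as $x_{-+}$. Hence $W$ is a Tate module, and the traces in (\ref{coc}) are unchanged.
\end{proof}

\begin{lemma}\label{residue}
Let $\pi:\fg\to\mathfrak{gl}_N(\K((u)))$ be a homomorphism, and let $W=\K((u))^N$ with its standard splitting. Then
$$c_W(x,y)=\Res\tr\big(\pi(y)\,d\pi(x)\big).$$
If $\fg$ has countable dimension, then $[c_W]$ is a Fock class.
\end{lemma}

\begin{proof}
For constant matrices $A,B$, formula (\ref{coc}) gives $c(Au^i,Bu^j)=i\delta_{i+j,0}\tr(AB)$. For two given Laurent series only finitely many terms contribute, and the formula follows.

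Let $M$ be the submodule generated by $\K[u,u^{-1}]^N$. Extend the monomial basis to a basis of $M$ by vectors $a_1,a_2,\ldots$. After subtracting Laurent polynomials, we may assume $a_n\in u^n\K[[u]]^N$. Letting $\mathcal J$ index the basis vectors in $\K[[u]]^N$ gives a realization with cocycle $c_W$.
\end{proof}

Let $q$ be a topological automorphism of a Tate space $W$. We say that $W$ is {\it Laurent in $q$} if some lattice $\La$ satisfies $q\La\subseteq\La$, $\bigcap_j q^j\La=0$ and $\bigcup_j q^j\La=W$. In this case $\La$ is a free $\K[[q]]$-module of finite rank, so $W\cong\K((q))^N$ topologically. If $z$ is a continuous operator and $[z,q]$ commutes with $q$, then by continuity
\begin{equation}\label{chain}
[z,f(q)]=f'(q)[z,q]\qquad\mbox{for all }f\in\K((q)).
\end{equation}
In particular, continuous operators commuting with $q$ are $\K((q))$-linear.

\section{Invariant Lattices}

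A nonzero Tate module is {\it simple} if it has no closed submodules other than $0$ and itself. It is {\it essential} if it is simple and is neither discrete nor compact. Thus a simple module is essential exactly when it has no invariant lattice.

Fix a lattice $\La\subseteq W$ and a finite-dimensional space $\fx$ of continuous operators, and put $\La'=\La+\fx\La$. For a closed $\fx$-stable subspace $X$, let $\sigma(X)$ be the image of $X\cap\La'$ in the finite-dimensional space $\La'/\La$.

\begin{lemma}\label{stab}
\begin{itemize}
\item[{\rm(i)}] If $X\subseteq Y$ and $\sigma(X)=\sigma(Y)$, then $Y/X$ has an $\fx$-stable lattice.
\item[{\rm(ii)}] Let $X$ be the intersection of a downward directed family $(X_i)$ of closed $\fx$-stable subspaces, or the closure of the union of an upward directed one. Then $\sigma(X)=\sigma(X_i)$ for some $i$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) we have $\fx(Y\cap\La)\subseteq Y\cap\La'\subseteq X+(Y\cap\La)$, so the image of $Y\cap\La$ is stable. In (ii) the spaces $\sigma(X_i)$ are eventually constant. A coset $w+\La$ meeting every member of a downward directed family meets its intersection, by compactness. A coset meeting the closure of a union meets the union, since the coset is open.
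\end{proof}

\begin{proposition}\label{series}
If $\fg$ is finitely generated, then every Fock class is a finite sum of classes of essential Tate modules.
\end{proposition}

\begin{proof}
Take $W$ as in Lemma \ref{complete}, let $\fx$ generate $\fg$, and choose a maximal chain of closed submodules. The chain contains the intersection, and the closure of the union, of each of its subfamilies. The function $\sigma$ takes finitely many values on it. By Lemma \ref{stab}(ii), each value is taken at a smallest member $X_i$ and a largest member $Y_i$, so
$$0=X_0\subseteq Y_0\subset X_1\subseteq Y_1\subset\cdots\subset X_m\subseteq Y_m=W.$$
Each $Y_i/X_i$ has an invariant lattice, and each $X_{i+1}/Y_i$ is simple by maximality. Now apply (\ref{add}).
\end{proof}

\begin{lemma}\label{basis}
Let $W$ be a Tate module for a Lie algebra $\fk$ with basis $x_1,\ldots,x_n$. If each $x_i$ preserves some lattice, then $\fk$ preserves a lattice.
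\end{lemma}

\begin{proof}
Call a sequence of lattices $(\Gamma_m)_{m\gg0}$ {\it adapted} if $\Gamma_{m+1}+\fk\Gamma_{m+1}\subseteq\Gamma_m$. Such sequences exist by continuity. Suppose that $x\in\fk$ preserves a lattice $\La$. The decreasing sequence $\Gamma_m+\La$ is eventually constant, and its final value is $x$-stable. Hence $\K[x]\Gamma_m$ is a lattice for large $m$. Since $\fk\,\K[x]\subseteq\K[x]\,\fk$ in $\U(\fk)$, the sequence $(\K[x]\Gamma_m)$ is again adapted.

Apply this to $x_1,\ldots,x_n$ in turn. By the Poincar\'e-Birkhoff-Witt theorem, $\U(\fk)\Gamma_m=\K[x_n]\cdots\K[x_1]\Gamma_m$, which is a lattice for large $m$.
\end{proof}

\begin{lemma}\label{core}
Let $W$ be a simple Tate module for any Lie algebra $\fg$. Suppose that $x\in\fg$ preserves no lattice and that $\ad x$ is locally finite. Then $x$ is invertible and $W$ is Laurent in $x^{-1}$.
\end{lemma}

\begin{proof}
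Let $X$ be the intersection of the open subspaces $\K[x]\La$, as $\La$ runs through all lattices. Any $y\in\fg$ lies in a finite-dimensional $\ad x$-stable space $Y$. Given $\La$, choose a lattice $\Gamma$ with $Y\Gamma\subseteq\La$. Then $y\K[x]\Gamma\subseteq\K[x]\La$. Thus $X$ is a closed submodule. If $X=0$, then Lemma \ref{stab} with $\fx=\K x$ produces an $x$-stable lattice. Therefore $X=W$, so $W$ has no proper open $x$-stable subspace. The same argument for $W^\vee$ shows that $W$ has no nonzero compact $x$-stable subspace.

Choose $\La$ so that $r=\dim(\La+x\La)/\La$ is minimal. For $j\geq0$ put
$$\La_j=\La+x\La+\cdots+x^j\La,\qquad \La_{-j}=\{w\mid w,xw,\ldots,x^jw\in\La\}.$$
These lattices have union $W$ and intersection $0$. Let $G_j=\La_j/\La_{j-1}$. The map $x:G_j\to G_{j+1}$ is surjective for $j\geq0$ and injective for $j\leq0$, so $\dim G_j\leq\dim G_1=r$ for all $j$. Its rank is $\dim(\La_j+x\La_j)/\La_j\geq r$. Hence all these maps are bijective. By completeness, $x$ maps each $\La_j$ bijectively onto $\La_{j+1}$.
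\end{proof}

We will use a similar filtration for the whole Lie algebra. Let $W$ be essential, let the finite-dimensional space $\fx$ generate $\fg$, and let $\U_j$ be the span of the products of at most $j$ elements of $\fx$. For a lattice $\La$ and $j\geq0$, put
\begin{equation}\label{filt}
\La_j=\U_j\La,\qquad\La_{-j}=\{w\mid\U_jw\subseteq\La\}.
\end{equation}
The union of these lattices is an open submodule and their intersection is a compact one, so these are $W$ and $0$. A subalgebra that normalizes $\fx$ and preserves $\La$ preserves every $\La_j$.

\section{Finite-Dimensional Lie Algebras}

In this section $\fg$ is finite-dimensional. For $\chi\in(\fg/[\fg,\fg])^*$, let $Z^1(\fg;\K_\chi)$ be the space of $\alpha\in\fg^*$ satisfying $\alpha([x,y])=\chi(x)\alpha(y)-\chi(y)\alpha(x)$. Let $C(\fg)\subseteq H^2(\fg;\K)$ be spanned by the classes of the cup products
$$(\alpha\wedge\beta)(x,y)=\alpha(x)\beta(y)-\alpha(y)\beta(x),$$
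where $\alpha\in Z^1(\fg;\K_\chi)$, $\beta\in Z^1(\fg;\K_{-\chi})$, and $\chi$ is arbitrary. Pullback along homomorphisms preserves these subspaces.

We need two standard facts about a connection on a finite-dimensional vector space over $\K((u))$. First, horizontal vectors that are independent over $\K$ are independent over $\K((u))$. Second, the kernel and cokernel of the connection have the same finite dimension \cite{Ma}.\footnote{A cyclic vector reduces this to a nonzero scalar differential operator $P$. We have $Pu^n=p(n)u^{n+k}+\cdots$ for a nonzero polynomial $p$. For large $m$, the operator $u^{-k}P$ is bijective on $u^m\K[[u]]$ and on $\K((u))/u^{-m}\K[[u]]$, and the subquotient between them is finite-dimensional.} Recall also that in characteristic 0, a derivation of a commutative algebra preserves the nilradical and kills all idempotents.

\begin{lemma}\label{field}
Let $W$ be a faithful essential module, so that $\fg\subseteq\End W$. Let $\fa$ be an abelian ideal not contained in $\K1$. Then there is a field $F\cong\K((u))$ of operators containing $\fa$, such that $W\cong F^N$ topologically and each $z\in\fg$ acts on $F$, by commutator, as a vector field $v(z)\in F\frac{d}{du}$.
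\end{lemma}

\begin{proof}
We first find an operator $q$ commuting with $\fa$, such that $W$ is Laurent in $q$ and $[\fg,q]\subseteq\K((q))[\fa]$. If some $x\in\fa$ preserves no lattice, then $q=x^{-1}$ works by Lemma \ref{core}.

Otherwise $\fa$ preserves a lattice $\La$ by Lemma \ref{basis}. Form (\ref{filt}) with $\fx=\fg$. For $\lambda\in\fa^*$, the projections onto the generalized $\lambda$-eigenspaces of the quotients $\La_j/\La_i$ define a continuous idempotent on $W$. It commutes with $\fg$, since $(\ad x)^2\fg=0$ for $x\in\fa$. By simplicity only one $\lambda$ occurs. Hence the ring $\mathcal O$ of formal functions on $\fa^*$ at $\lambda$ acts on $W$, and its maximal ideal $\mathfrak m$ acts nilpotently on every $\La_j/\La_i$. The Lie algebra $\fg$ acts compatibly on $\mathcal O$ by continuous derivations. So for $q\in\mathcal O$ we have $(\ad q)^2\fg=0$ in $\End W$, and $X_q=\bigcup_n\ker q^n$ is a submodule.

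By Lemmas \ref{basis} and \ref{core}, $W$ is Laurent in $y^{-1}$ for some $y\in\fg$. Put $E=\K((y^{-1}))$. There are two cases.

Suppose that $\lambda([y,\fa])=0$. Then $\ad y$ preserves the nonzero space of operators $\{x-\lambda(x)\mid x\in\fa\}$. Let $q$ be an eigenvector, with $[y,q]=\mu q$. The nilradical of the finitely generated algebra $\K[\fa]\subseteq\End W$ is nilpotent and $\fg$-stable. Its common kernel is a nonzero closed submodule, so the nilradical is zero and $q$ is not nilpotent. Now $q$ is $E$-semilinear for the automorphism $y\mapsto y-\mu$. Hence $X_q$ is a proper $E$-subspace, so it is closed and must be $0$. Thus $q$ is a topological automorphism.

Suppose that $\lambda([y,\fa])\neq0$. The formal vector field by which $y$ acts on $\mathcal O$ does not vanish at $\lambda$, so there is $q\in\mathfrak m$ with $[y,q]=1$. Then $-q$ is a connection on the $E$-space $W$ for the derivation $d/dy$. Taking antiderivatives shows that $X_q=\K[y]\ker q$. A $\K$-basis of $\ker q$ is $E$-independent, so $X_q$ is discrete and closed. Since $W$ is not discrete, $X_q=0$. So the connection has zero kernel and therefore zero cokernel. By Baire's theorem one of the compact spaces $q\La_j$ is open, and $q$ is again a topological automorphism.

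In both cases $q\in\mathfrak m$, so $W$ is Laurent in $q$. The algebra $\K((q))[\fa]$ is a subspace of the finite-dimensional space $\End_{\K((q))}W$, so it is closed under pointwise limits. It therefore contains the image of $\mathcal O$, and hence $[\fg,q]$. This completes the construction of $q$.

Let $F=\K((q))[\fa]$. By (\ref{chain}), $\fg$ acts on $F$ by derivations. The nilradical of $F$ vanishes by the argument used above. The idempotents of $F$ commute with $\fg$, so they are $0$ and $1$. Thus $F$ is a finite field extension of $\K((q))$, so $F\cong\K((u))$, and $v(z)=[z,q]\frac{d}{dq}$.
\end{proof}

\begin{theorem}\label{thmA}
For every finite-dimensional Lie algebra $\fg$, the set of Fock classes is $C(\fg)$.
\end{theorem}

\begin{proof}
Given $\chi,\alpha,\beta$ as above, the formula
$$x\longmapsto\chi(x)\,t\frac{d}{dt}+\alpha(x)\,t+\beta(x)\,t^{-1}$$
defines a representation on $\K[t,t^{-1}]$. For the monomial basis and $M_+=\K[t]$, the cocycle (\ref{coc}) is $\alpha\wedge\beta$. So every element of $C(\fg)$ is a Fock class.

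For the converse, it suffices by Proposition \ref{series} to show that $[c_W]\in C(\fg)$ when $W$ is essential. We may assume that $W$ is faithful.

\medskip\noindent
{\it Case 1: every abelian ideal is contained in $\K1$.} Let $\fr$ be the radical and $\fn$ the largest nilpotent ideal, so that $[\fg,\fr]\subseteq\fn$. If $\fn\subseteq\K1$, then $\fr$ is nilpotent and equals $\fn$. So $\fg$ is reductive with centre of dimension at most $1$, and $H^2(\fg;\K)=0$.

Otherwise $\fn$ is nonabelian with centre $\K1$. If its nilpotency class were at least $3$, the next-to-last nonzero term of its lower central series would be an abelian ideal of dimension at least $2$. So $\fn$ is a Heisenberg algebra, and $P=\fn/\K1$ is a symplectic $\fg$-module with no nonzero isotropic submodule. An element of $\fr$ commutes with $\fg$ on $P$, and its eigenspaces for nonzero eigenvalues are isotropic. Hence $\fr$ acts nilpotently on $P$, which gives $\fr=\fn$. By the Hochschild-Serre theorem and Whitehead's lemmas, restriction $H^2(\fg;\K)\to H^2(\fn;\K)$ is injective.

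Identify $P$ with a complement of $\K1$ in $\fn$. The symmetrized products of two elements of $P$ extend the action of $\fn$ on $W$ to a continuous action of $\mathfrak{sp}(P)\ltimes\fn$. So the restriction of $[c_W]$ to $\fn$ is $\mathfrak{sp}(P)$-invariant. The invariants in $\bigwedge^2\fn^*$ are the multiples of the symplectic form, which is a coboundary. Thus $[c_W]=0$.

\medskip\noindent
{\it Case 2: some abelian ideal $\fa$ is not contained in $\K1$.} Take $\fa$ maximal and apply Lemma \ref{field}. The ideal $\fg_0=\ker v$ contains $\fa$ and acts $F$-linearly. Let $\fr_0$ be its radical. Then $[\fg_0,\fr_0]$ kills every composition factor of $F^N$ under $F\fg_0$. Its common kernel is therefore a nonzero closed $\fg$-submodule, so $[\fg_0,\fr_0]=0$. Hence $\fr_0=\fa$, and $\fg_0=\fa\oplus\fs_0$ for a semisimple ideal $\fs_0$ of $\fg$.

Write $\fg=\fs_0\oplus\fg_1$, where $\fg_1$ is the centralizer of $\fs_0$. Every class in $H^2(\fg;\K)$ is the pullback of its restriction to $\fg_1$, so it is enough to consider $c=c_W|_{\fg_1}$. Put $\fv=v(\fg_1)\cong\fg_1/\fa$. Every nonzero element of $\fv$ has kernel $\K$ on $F$. Note also that $c(\cdot,x)=0$ when $x$ is a scalar operator. If $\fv=0$, then $\fg_1$ is abelian and $C(\fg_1)=H^2(\fg_1;\K)$.

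Suppose that $\dim\fv=1$. Write $\fg_1=\K\delta\oplus\fa$ and $D=v(\delta)$. Every cycle has the form $\delta\wedge x+\zeta$, with $x$ scalar and $\zeta\in\bigwedge^2\fa$. So $[c]$ is determined by the $D$-invariant form $c(f,g)=N\Res g\,df$ on $\fa$. If $D$ is diagonalizable on $\fa$, this form is a sum of terms $\alpha\wedge\beta$, where $\alpha,\beta\in\fa^*$ are eigenvectors with opposite eigenvalues. Extending $\alpha$ and $\beta$ by zero on $\delta$ shows that $[c]\in C(\fg_1)$.

If $D$ is not diagonalizable, we show that the form vanishes. Choose $f\neq0$ and $g$ in $\fa$ with $Df=\mu f$ and $Dg=\mu g+f$. Then $\tau=g/f$ satisfies $D\tau=1$. Each eigenvector $h\in\fa$, say of eigenvalue $\nu$, satisfies $dh/h=\nu\,d\tau$, and its generalized eigenspace lies in $h\K[\tau]$. If every $\nu$ is $0$, then $\fa\subseteq\K[\tau]$ and all the residues vanish. If some $\nu\neq0$, then $d\tau$ has at most a simple pole, so $\tau\in\K[[u]]$. Then every $dh/h$ is regular, so every $h$ is a unit of $\K[[u]]$. Thus $\fa\subseteq\K[[u]]$, and again the residues vanish.

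Finally, suppose that $\dim\fv\geq2$. Then $\fv$ has a two-dimensional subalgebra. It is nonabelian, because commuting vector fields are proportional over $\K$. A generator $D$ of its derived algebra acts nilpotently on $\fa$. Hence $\fa=\Span\{1,\tau,\ldots,\tau^m\}$, where $D\tau=1$ and $m\geq1$. Any $D'\in\fv$ equals $(D'\tau)D$ with $D'\tau\in\fa$, and $D'\tau^m\in\fa$ forces $\deg D'\tau\leq1$. So $\fv=\Span\{D,\tau D\}$.

Choose $\delta,e\in\fg_1$ with $v(\delta)=\tau D$, $v(e)=D$ and $[\delta,e]=-e$. Since $\delta$ acts trivially on homology, every class in $H_2(\fg_1;\K)$ is represented in the generalized null space of $\delta$ on $\bigwedge^2\fg_1$. This space is spanned by $\delta\wedge1$ and $e\wedge\tau$. As $[e,\tau]=1$, its only cycles are the multiples of $\delta\wedge1$, on which $c$ vanishes. Thus $[c]=0$.
\end{proof}

\section{Current Algebras}

Let $\fs=\fn^-\oplus\fh\oplus\fn^+$ be a finite-dimensional simple Lie algebra, with root vectors $e_\alpha$ and coroots $h_\alpha$. Normalize the invariant form so that long roots have squared length $2$. Let $R$ be a finitely generated commutative unital algebra, and put $\fg=\fs\ot R$. Fix a finite-dimensional generating subspace $R_1\subseteq R$ containing $1$. Let $R_n$ be the span of the products of $n$ elements of $R_1$, with $R_0=\K1$. Then $\fx=\fs\ot R_1$ generates $\fg$.

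By Kassel's theorem \cite{Ka}, the map $\psi\mapsto[c_\psi]$, where
$$c_\psi(x\ot a,y\ot b)=(x,y)\,\psi(b\,da),$$
is an isomorphism $(\Omega_R^1/dR)^*\to H^2(\fg;\K)$. A {\it formal loop} is a $\K$-algebra homomorphism $\gamma:R\to\K((u))$. It defines the functional $\Res_\gamma(b\,da)=\Res\gamma(b)\,d\gamma(a)$.

The Dynkin index of a finite-dimensional $\fs$-module $V$ is the nonnegative integer defined by $\tr_V(xy)=\ind(V)(x,y)$. The greatest common divisor $d_\fs$ of these integers is itself the index of a module, and it has the following values \cite[\S 2]{LS}:
$$\begin{array}{c|c|c|c|c|c}
\fs&A_\ell,\ C_\ell&B_\ell\ (\ell\geq3),\ D_\ell\ (\ell\geq4),\ G_2&F_4,\ E_6&E_7&E_8\\ \hline
d_\fs&1&2&6&12&60
\end{array}$$

In the next three results, $W$ is an essential Tate module for $\fg$ with $[c_W]\neq0$.

\begin{lemma}
The subalgebra $\fs=\fs\ot1$ preserves a lattice in $W$.
\end{lemma}

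\begin{proof}
Suppose not. Since nilpotent elements span $\fs$, Lemma \ref{basis} gives a nilpotent $x\in\fs$ that preserves no lattice. By Lemma \ref{core}, $W$ is Laurent in $x^{-1}$. Put $E=\K((x^{-1}))$, and choose $h\in\fs$ with $[h,x]=2x$. The operators $x\ot r$ commute with $x$, so they lie in $\End_EW$. They are horizontal for the connection $\ad h-2$ on this space, so they span a finite-dimensional space over $\K$.

Thus $x\ot I$ acts as zero for some subspace $I\subseteq R$ of finite codimension, and hence so does $\fs\ot I$. The action of $\fg$ therefore factors through a finite-dimensional perfect Lie algebra $\fk$. Since $C(\fk)=0$, the proof of Theorem \ref{thmA} gives $[c_W]=0$, a contradiction.
\end{proof}

Let $\La$ be an $\fs$-stable lattice. Applying complete reducibility to the filtration (\ref{filt}), we obtain an isomorphism of topological $\fs$-modules
$$W\cong\prod_{j\leq0}\La_j/\La_{j-1}\ \oplus\ \bigoplus_{j>0}\La_j/\La_{j-1}.$$
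So there are continuous projections $p_\mu$ onto the weight spaces $W^\mu$, the sum of these spaces is dense, and the lemma in the Appendix applies to every root. The sets of weights of $W$, $\La$ and $W/\La$ are invariant under the Weyl group. Any such set is finite if the height function $\hgt$ is bounded above on it.

\begin{lemma}\label{top}
After replacing $W$ by $W^\vee$ if necessary, there is a weight $\lambda$ such that $W^\lambda$ is not discrete and every weight of $W$ is $\leq\lambda$.
\end{lemma}

\begin{proof}
Since $\La/\La_{-1}$ is finite-dimensional, there is an $N$ such that $\fx\La^\mu\subseteq\La$ whenever $\hgt\mu\geq N$. For any root $\alpha$, the space $e_\alpha\ot R$ is spanned by iterated brackets of $\fh\ot R_1$ with $e_\alpha$. Hence
$$(e_\alpha\ot R)\La^\mu\subseteq\La\qquad\mbox{if }\hgt\mu\geq N\mbox{ and }\hgt(\mu+\alpha)\geq N.$$
Call $\mu$ {\it high} if $\hgt\mu\geq N+1$. Writing $h_\alpha\ot r=[e_\alpha\ot r,e_{-\alpha}]$ for simple $\alpha$, we see that $\fh\ot R$ preserves $\La^\mu$ for high $\mu$.

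A monomial in $\U(\fn^-\ot R)\,\U(\fh\ot R)\,\U(\fn^+\ot R)$ first raises the height and then lowers it. If it starts and ends at high weights, it passes only through high weights. So the closed submodule $X$ generated by all the $\La^\mu$ with $\mu$ high satisfies $p_\nu X=\La^\nu$ for every high $\nu$. If $X=0$, then $\La$ has finitely many weights. If $X=W$, then $W/\La$ has finitely many weights, and so does the lattice $\La^\perp\subseteq W^\vee$. We may therefore assume that $\La$ has finitely many weights.

As $W$ is not discrete, some $\La^\lambda$ is infinite-dimensional. Choose such a $\lambda$ of greatest height. Then $W^{\lambda+\alpha}$ is discrete for every simple root $\alpha$. By Lemma \ref{garland}(i), the space
$$H=\{w\in W^\lambda\mid(\fn^+\ot R)w=0\}$$
is the common kernel of finitely many continuous maps to discrete spaces. It is open in $W^\lambda$, and hence nonzero. The submodule $\U(\fg)H$ is dense, and all its weights are $\leq\lambda$.
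\end{proof}

\begin{proposition}\label{loop}
There is a topological isomorphism $W\cong F^N$, where $F=\K((u))$, under which $\fg$ acts $F$-linearly and absolutely irreducibly.
\end{proposition}

\begin{proof}
The residue pairing shows that the conclusion is preserved by duality. So we may assume that $\lambda$ is as in Lemma \ref{top}. In particular, $W$ has finitely many weights.

If $H\subseteq W^\lambda$ is a nonzero closed $\fh\ot R$-submodule, then $H=p_\lambda\U(\fg)H$ is dense in $W^\lambda$. Thus $W^\lambda$ is a simple Tate module for $\fh\ot R$. By Lemma \ref{garland}(ii), the commutative algebra that $\fh\ot R$ generates in $\End W^\lambda$ is generated by finitely many elements of $\fh\ot R$. Suppose each of them preserved a lattice. Then $W^\lambda$ would be compact by Lemma \ref{basis}. Its dual would be a simple module over a finitely generated commutative algebra, and so one-dimensional. This is impossible, since $W^\lambda$ is not discrete.

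By Lemma \ref{core}, $W^\lambda$ is therefore Laurent in $x^{-1}$ for some $x\in\fh\ot R$. The commutative algebra $F$ generated by $\K((x^{-1}))$ and $\fh\ot R$ acts irreducibly on it. Hence $F$ is a field isomorphic to $\K((u))$, and we may identify $W^\lambda$ with $F$.

Consider the maps $p_\lambda\xi:W\to F$ for $\xi\in\U(\fg)$. Their common kernel is a proper closed submodule, so it is zero. Thus $M=\U(\fg)W^\lambda$ is the quotient of the induced module $\U(\fg)\ot_{\U((\fh+\fn^+)\ot R)}F$ by the common kernel of the corresponding $F$-linear maps. This makes $M$ an $F$-vector space on which $\fg$ acts linearly. It is generated by its highest weight line, and the maps $p_\lambda\xi$ separate its points. Both properties persist under field extension, so $M$ is absolutely irreducible.

If $\mu\neq\lambda$, a vector in $W^\mu$ killed by $\fn^+\ot R$ is killed by every $p_\lambda\xi$, and so is zero. By Lemma \ref{garland}(i), finitely many of the operators $e_\alpha\ot r$ with $\alpha$ simple are jointly injective on $W^\mu$. Descending induction on the finitely many weights gives $\xi_1,\ldots,\xi_n$ for which the continuous map
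$$p=(p_\lambda\xi_1,\ldots,p_\lambda\xi_n):W\to F^n$$
is injective. Its restriction to $M$ is $F$-linear, so $N=\dim_FM$ is finite and $p(M)$ is closed. Since $M$ is dense, $p(W)=p(M)$ and $W=M$.

Choose an $F$-basis of the form $\eta_j.1$, with $\eta_j\in\U(\fg)$. The bijection $F^N\to W$ given by $(f_j)\mapsto\sum_j\eta_j.f_j$ is continuous. Its inverse is $p$ followed by an $F$-linear map, so it is continuous too.
\end{proof}

\begin{theorem}\label{thmB}
A class $[c_\psi]\in H^2(\fs\ot R;\K)$ is a Fock class if and only if
$$\psi=d_\fs\,(\Res_{\gamma_1}+\cdots+\Res_{\gamma_m})$$
for some $m\geq0$ and some formal loops $\gamma_1,\ldots,\gamma_m$, not necessarily distinct.
\end{theorem}

\begin{proof}
Let $V$ have index $d_\fs$, and let $x\ot a$ act on $V\ot\K((u))$ as $x\ot\gamma(a)$. By Lemma \ref{residue}, the functional $d_\fs\Res_\gamma$ gives a Fock class. So does any sum of such functionals.

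For the converse, Propositions \ref{series} and \ref{loop} reduce us to $W=F^N$, given by an absolutely irreducible representation $\pi:\fg\to\mathfrak{gl}_N(F)$. Let $\overline F$ be an algebraic closure of $F$. By the classification of finite-dimensional irreducible modules for current algebras (see \cite{NSS}), $W\ot_F\overline F$ is a tensor product of evaluation modules. That is,
$$W\ot_F\overline F\cong V_1\ot\cdots\ot V_k\ot\overline F,$$
with $x\ot a$ acting as $\sum_i\gamma_i(a)x^{(i)}$. Here the $V_i$ are nontrivial irreducible $\fs$-modules, $x^{(i)}$ is the action on the $i$th factor, and the $\gamma_i:R\to\overline F$ are distinct homomorphisms. The set of pairs $(V_i,\gamma_i)$ is determined by the module. It is therefore stable under ${\rm Gal}(\overline F/F)$.

Consider $\Theta(X,Y)=\tr(\pi(Y)\,d\pi(X))$. Conjugating $\pi$ by $g\in GL_N(\overline F)$ adds $\tr\big(g^{-1}dg\,\pi([X,Y])\big)$ to it. So whenever $\sum_j[X_j,Y_j]=0$, the sum $\sum_j\Theta(X_j,Y_j)$ may be computed in a $\K$-basis of $V_1\ot\cdots\ot V_k$. In that basis the mixed terms have trace zero, and $\Theta(x\ot a,y\ot b)$ becomes
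$$(x,y)\sum_im_i\,\gamma_i(b)\,d\gamma_i(a),\qquad m_i=\ind(V_i)\prod_{j\neq i}\dim V_j.$$
Each $m_i$ is a positive multiple of $d_\fs$, and it depends only on the Galois orbit of $\gamma_i$.

The field $F_i=F(\gamma_i(R))$ is finite over $F$, so it is a field of Laurent series and $\gamma_i:R\to F_i$ is a formal loop. The sum of the forms $\gamma_j(b)\,d\gamma_j(a)$ over the orbit of $\gamma_i$ is ${\rm Tr}_{F_i/F}\big(\gamma_i(b)\,d\gamma_i(a)\big)$, and $\Res_F\circ\,{\rm Tr}_{F_i/F}=\Res_{F_i}$. By Lemma \ref{residue}, $c_W$ agrees on all cycles with $c_\psi$, where $\psi=\sum m_i\Res_{\gamma_i}$ has one term for each orbit.
\end{proof}

\section{Linear Terms}

The obstructions above depend on the operators being purely quadratic. The next construction is an algebraic form of a familiar device, in which a 1-cocycle yields a projective representation on bosonic Fock space (see \cite{Ar} for groups). When $\mathcal J=\emptyset$, the bosonic Fock space of $M$ is the symmetric algebra $S(M)$. The operator $f_x$ is the derivation extending $x$. Elements of $M$ act by multiplication, and elements of $M^*$ act as constant derivations.

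\begin{theorem}\label{thmC}
Let $\omega$ be any 2-cocycle on any Lie algebra $\fg$ over any field. Let $M$ be the augmentation ideal of $\U(\fg)$, with $\fg$ acting by left multiplication. There are linear maps $a:\fg\to M$ and $b:\fg\to M^*$ such that the operators $T_x=f_x+a(x)+b(x)$ on $S(M)$ satisfy
$$[T_x,T_y]=T_{[x,y]}+\omega(x,y).$$
\end{theorem}

\begin{proof}
Let $\widetilde\fg=\fg\oplus\K{\bf c}$ be the extension defined by $\omega$, and let $I$ be the augmentation ideal of $\U(\widetilde\fg)$. Left multiplication makes $E=I/{\bf c}I$ a $\fg$-module. The image of ${\bf c}$ in $E$ is nonzero and invariant, and $E/\K{\bf c}=M$. The images $a(x)\in E$ of the elements $x\in\fg$ satisfy
$$x.a(y)-y.a(x)=a([x,y])+\omega(x,y){\bf c}.$$
Let $D_x$ be the derivation of $S(E)$ extending $x$, and put $T_x=D_x+a(x)$. Then $[T_x,T_y]=T_{[x,y]}+\omega(x,y){\bf c}$. Identify $M$ with a complement of $\K{\bf c}$ containing $a(\fg)$, and let $b(x)(w)$ be the ${\bf c}$-component of $x.w$. On $S(E)/({\bf c}-1)\cong S(M)$, the derivation $D_x$ becomes $f_x+b(x)$.
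\end{proof}

\section{Examples}

\begin{example}(Nilpotent and perfect Lie algebras)\end{example}

Let $\fg$ be finite-dimensional. If $\fg$ is nilpotent, then $H^1(\fg;\K_\chi)=0$ for $\chi\neq0$. So the Fock classes are exactly the classes pulled back from $\fg/[\fg,\fg]$. For the three-dimensional Heisenberg algebra, $H^2$ has dimension $2$ and the only Fock class is $0$. In smaller dimension every class is a Fock class. If $\fg$ is perfect, then every realization gives a split extension. This applies to $\mathfrak{sp}_{2n}\ltimes\K^{2n}$, although the symplectic form defines a nonsplit extension.

\begin{example}(Affine Lie algebras)\end{example}

For $R=\K[t,t^{-1}]$, the functional $\psi$ is determined by $k=\psi(dt/t)$, and the Fock spaces have level $\rho k$. The number $\Res_\gamma(dt/t)$ is the order of $\gamma(t)$, which may be any integer. So for both bosons and fermions, the set of levels of $\widehat\fs$ given by realizations is exactly $d_\fs\Z$.

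\begin{example}(Current algebras on curves)\end{example}

Let $R$ be the ring of functions on a smooth projective curve of genus $g$ with $n\geq1$ points removed. Then $H^2(\fs\ot R;\K)$ has dimension $2g+n-1$. For every formal loop, $\Res_\gamma$ is a nonnegative integer multiple of the residue at a puncture. The only linear relation among these $n$ residues is that their sum is zero. Hence the Fock classes form a free abelian group of rank $n-1$, whatever the genus.

\begin{example}(Toroidal Lie algebras)\end{example}

For $R=\K[t_1^{\pm1},\ldots,t_n^{\pm1}]$, a formal loop is any $n$-tuple of nonzero Laurent series. Theorem \ref{thmB} lists every central character with which the universal central extension of $\fs\ot R$ can act through a realization. The level vectors $\big(\psi(dt_i/t_i)\big)_i$ that occur are exactly the elements of $d_\fs\Z^n$. The central character need not come from an algebraic curve. For instance, the Zariski dense loop $(t_1,t_2)=(u,\exp u)$ gives
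$$\psi\Big(t_1^{-k}t_2^{\,\ell}\,\frac{dt_1}{t_1}\Big)=d_\fs\,\frac{\ell^k}{k!}\qquad(k\geq0,\ \ell\in\Z).$$

\section{Appendix: A Lemma on $\mathfrak{sl}_2\ot R$}

Let $R$ and $R_n$ be as in \S 5, and let $e,h,f$ be the standard basis of $\mathfrak{sl}_2$. By polarization, the powers $r^n$ with $r\in R_1$ span $R_n$. We use the following generating function for Garland's identities \cite{Ga}, which holds in $\U(\mathfrak{sl}_2\ot R)[[a,b]]$:
\begin{multline}\label{gauss}
\exp(ae)\exp(f\ot br)\\
=\exp\Big(f\ot\frac{br}{1+abr}\Big)\exp\big(h\ot\log(1+abr)\big)\exp\Big(e\ot\frac{a}{1+abr}\Big).
\end{multline}
By the Campbell-Hausdorff formula it suffices to check this in $2\times2$ matrices, where it is the Gauss decomposition.

\begin{lemma}\label{garland}
Let $W$ be an $\mathfrak{sl}_2\ot R$-module such that $e^k$ is injective on $\ker(h+k)$ for every $k\geq1$. Let $\mu\in\Z$.
\begin{itemize}
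\item[{\rm(i)}] If $hw=\mu w$ and $(e\ot R_m)w=0$ for $m=\max(\mu+1,0)$, then $(e\ot R)w=0$.
\item[{\rm(ii)}] If $\mu\geq0$, then on the space of all such $w$, every element of $h\ot R$ acts as a polynomial in elements of $h\ot R_\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $\mu<0$, then $w=0$. Otherwise put $n=\mu+2$, and let $Z_j$ be the space of vectors of weight $\mu$ killed by $e\ot R_j$. Take $w\in Z_{n-1}$ and $r\in R_1$. Modulo $b^{n+1}$, the last factor of (\ref{gauss}) sends $w$ to $w+(-1)^na^{n+1}b^n(e\ot r^n)w$. The other two factors on the right involve only monomials $a^ib^j$ with $i\leq j$. Comparing coefficients of $a^{n+1}b^n$ gives
$$e^{n+1}(f\ot r)^nw=(-1)^n\,n!\,(n+1)!\,(e\ot r^n)w.$$
The right side is killed by $e$. As $(f\ot r)^nw$ has weight $-(n+2)$, it must vanish, and so $(e\ot r^n)w=0$. Thus $Z_{n-1}=Z_n$.

The commutation relations give $(h\ot R_1)Z_n\subseteq Z_{n-1}$. Hence $Z_n$ is stable under $h\ot R_1$ and is killed by $e$. It is therefore killed by all iterated brackets of $h\ot R_1$ with $e$, and these span $e\ot R$.

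(ii) The space in question is stable under $h\ot R$, and the submodule it generates has weights at most $\mu$. Let $n>\mu$ and $k=2n-\mu$. Then $e^k(f\ot r)^nw$ has weight $k>\mu$, so it vanishes. Hence $(f\ot r)^nw=0$. Comparing coefficients of $a^nb^n$ in (\ref{gauss}) shows that the coefficient of $z^n$ in $\exp\big(h\ot\log(1+zr)\big)$ kills $w$. So $h\ot r^n$ acts as a polynomial in the $h\ot r^j$ with $j<n$. The result follows by induction on $n$.
\end{proof}

\end{document}
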